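\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Scattering for KGS on $\R^2$]{Scattering for the Klein-Gordon-Schr\"odinger system on $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove small data scattering for the Klein-Gordon-Schr\"odinger system in two space dimensions, where the Yukawa interaction lies on the borderline between short and long range and has space-time resonances. Only the Schr\"odinger data need to be small. We also construct wave operators with no size restriction on either component. The data are required to have one angular derivative and logarithmic weights in $L^2\times H^\ell\times H^{\ell-1}$, for any $-\frac12<\ell<\frac32$. The proof combines a bilinear estimate which loses a logarithm with an oscillatory integral estimate which gains a power of time.
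\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the long time behavior of the Klein-Gordon-Schr\"odinger (KGS) system
\begin{equation}\label{KGS}
\begin{cases}
iu_t+\Delta u=-nu, \qquad (x,t)\in\R^2\times\R,\\
n_{tt}+(1-\Delta)n=|u|^2,\\
(u,n,n_t)|_{t=0}=(u_0,n_0,n_1)\in\E^\ell:=L^2\times H^\ell\times H^{\ell-1}.
\end{cases}
\end{equation}
Here $u$ is a complex nucleon field and $n$ is a real meson field. The signs of the two nonlinear terms play no role in our proofs.

Global existence for KGS is well understood. Colliander, Holmer and Tzirakis \cite{CHT} obtained it on $\R^3$ from the conservation of $\|u\|_{L^2}$ alone, and Compaan and Tzirakis \cite{CT} carried their argument over to the half line. In the plane, Pecher \cite{P} proved that \eqref{KGS} is globally well-posed in $\E^\ell$ for $-\frac12\le\ell<\frac32$. Uniqueness holds in a Bourgain space, and in all of $C_t\E^\ell$ if $\ell\ge0$. These arguments iterate the local theory. They yield growing bounds on $n$, such as the exponential bound in \cite{CT}, and do not say what the solutions look like at large times.

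On $\R^3$ this question has been answered for small data, by You for smooth localized data (see the account in \cite{BC}) and by Borges and Chan \cite{BC} for radial data. On $\R^2$ the known results concern the final state problem. Ozawa and Tsutsumi \cite{OT} constructed wave operators for small final states under a Fourier support condition. Shimomura \cite{S1,S2} removed the support condition and the smallness of the meson component, but not that of the nucleon component; see also Tsuruta \cite{Ts}. As far as we know, scattering for the Cauchy problem \eqref{KGS} has remained open, even for small radial Schwartz data.

There are two obstacles. Both fields decay at best like $t^{-1}$, which is not integrable. Moreover, the phase of the interaction,
\begin{equation}\label{phase}
\Phi(\xi,\eta)=|\xi|^2-|\eta|^2-\lb\zeta\rb,\qquad \zeta=\xi-\eta,
\end{equation}
vanishes together with $\nabla_\eta\Phi$ when $2\eta=\zeta/\lb\zeta\rb$ and $|\zeta|^2\lb\zeta\rb=1$. On this circle of space-time resonances, in the sense of \cite{GMS}, one cannot integrate by parts in either time or frequency.

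Let $\Omega=x_1\partial_2-x_2\partial_1$. We define $\W$ by the norm
\[
\|\phi\|_{\W}=\sum_{i=0,1}\Big(\|\log^2(2+|x|)\,\Omega^i\phi\|_{L^2}+\|\log^2(2+|D|)\,\Omega^i\phi\|_{L^2}\Big),
\]
and we set $\W^\ell=\lb D\rb^{-\ell}\W$. These spaces contain all Schwartz functions.

\begin{definition}
A solution of \eqref{KGS} scatters in a space $\E$ as $t\to\pm\infty$ if there are a free Schr\"odinger wave $u^\pm$ and a free Klein-Gordon wave $n^\pm$ such that
\begin{equation}\label{scat}
\|(u,n,n_t)(t)-(u^\pm,n^\pm,n_t^\pm)(t)\|_{\E}\to0\qquad\text{as }t\to\pm\infty.
\end{equation}
\end{definition}

\begin{theorem}\label{thm1}
Let $-\frac12<\ell<\frac32$ and $(n_0,n_1)\in\W^\ell\times\W^{\ell-1}$. There is $\eps>0$, locally uniform in $(n_0,n_1)$, such that if $\|u_0\|_\W\le\eps$, then the solution of \eqref{KGS} scatters in $\E^\ell$ in both time directions. The norm in \eqref{scat} is $O((\log|t|)^{-3/2})$, and $u\in L^4(\R^2\times\R)$. If the data also belong to $H^1\times H^{\ell+1}\times H^\ell$, then the solution scatters in that space.
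\end{theorem}

For $\ell=0$ the last statement is scattering in the energy space. In the converse direction no smallness is needed at all.

\begin{theorem}\label{thm2}
Let $-\frac12<\ell<\frac32$, and let $(u^+,n^+)$ be any free solution with data in $\W\times\W^\ell\times\W^{\ell-1}$. Then \eqref{KGS} has a global solution which scatters to $(u^+,n^+)$ in $\E^\ell$ as $t\to+\infty$.
\end{theorem}

The class in which this solution is unique is described in Section \ref{wave}.

\begin{remark}
The range of $\ell$ is that of the global theory in \cite{P}, except for the endpoint $\ell=-\frac12$. We obtain only a logarithmic rate of convergence, even for Schwartz data, and we make no claim about pointwise decay.
\end{remark}

\begin{remark}
The angular derivative cannot be omitted from a perturbative theorem of this kind. Take $\eta_0,\zeta_0\neq0$ on the first axis with $\Phi(\eta_0+\zeta_0,\eta_0)=0$. Let $\hat u_0$ and $\hat N_0$ (see Section \ref{fixed}) be smooth nonnegative $L^2$-normalized bumps on rectangles of size $T^{-1}\times T^{-1/2}$ around $\eta_0$ and $\zeta_0$. Then $\Phi=O(T^{-1})$ on the supports. Hence the quadratic Picard iterate has $L^2$ norm $\gtrsim T^{1/4}$ at time $cT$, while the weights cost only a power of $\log T$.
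\end{remark}

The proof rests on two estimates. On a time interval of length $T$, the quadratic term is bounded with a loss of $\log^{3/2}T$ as soon as one input has an angular derivative. On $[T/2,2T]$ it is bounded by $S^CT^{-\gamma}$ if one input is a free wave localized in space and frequency at scale $S$. The other input may then be arbitrary. We write the solution as a sum of atoms, each of which has a scale $S$ and is free after time $S$. When two atoms interact, we use the first estimate up to a power of the \emph{smaller} scale, and the second one afterwards. The loss is a logarithm of the smaller scale, and a logarithmic weight on the atoms pays for it. We never have to propagate a power weight or a sharp decay rate through the resonance.

Several ingredients have predecessors. The first estimate is related to the convolution estimates of Bejenaru, Herr, Holmer and Tataru \cite{BHHT}. Angular regularity was used for Zakharov scattering on $\R^3$ in \cite{GLNW}, and against resonant circles in the plane by Deng, Ionescu and Pausader \cite{DIP}. The second estimate comes from H\"ormander's theorem \cite{H} and the classical lifting argument for Radon transforms with rotational curvature \cite[Ch.~XI]{St}. An $L^2$ bound of this type, governed by the same determinant, was applied to water waves by Deng, Ionescu, Pausader and Pusateri \cite{DIPP}. The passage from free waves to superpositions of modulated free waves is the usual transference argument of the restricted norm method.

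The paper is organized as follows. The rest of this section introduces the function spaces and the integral equations. Section \ref{est} states the estimates for free waves and derives the bilinear estimate in the atomic space. Section \ref{glob} constructs scattering solutions. Section \ref{uni} proves their additional regularity and identifies them with the solutions of \cite{P}, which completes the proof of Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{wave}. Section \ref{proofs} contains the proofs of the estimates, and Appendix \ref{app} gives a quantitative form of H\"ormander's theorem.

\subsection{Notation \& Function Spaces}

We write $\|\cdot\|$ for the norm of $L^2(\R^2)$, with values in $\mathbb C$ or $\mathbb C^2$, and $\lb\xi\rb=(1+|\xi|^2)^{1/2}$. The unitary spatial Fourier transform is $\hat f=\mathcal Ff$; it commutes with $\Omega$. The time Fourier transform is $\tilde F(\tau)=\int e^{-it\tau}F(t)\,dt$. Constants may depend on $\ell$.

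Fix an even smooth $\psi:\R\to[0,1]$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Let $\chi(t)=\psi(t)-\psi(2t)$ for $t>0$ and $\chi(t)=0$ otherwise. Put $\psi_T=\psi(\cdot/T)$ and $\chi_T=\chi(\cdot/T)$.

Let $X$ be the Banach space of functions $h:[0,\infty)\to L^2$ of the form
\begin{equation}\label{rep}
h(t)=h_\infty+\int_\R e^{it\tau}\phi(\tau)\,d\tau,
\end{equation}
with the norm
\[
\|h\|_X=\|h_\infty\|+\inf_\phi\Big(\|\phi\|_{L^1_\tau L^2}+\|\min(1,|\tau|)\phi\|_{L^2_\tau L^2}\Big).
\]
Such an $h$ is continuous, $\|h(t)\|\le\|h\|_X$, and $h(t)\to h_\infty$ by the Riemann-Lebesgue lemma. We use the same norm for scalar functions of $t$. Let
\[
\|h\|_{X^1}=\|h\|_X+\|\Omega h\|_X .
\]
Since $\Omega$ is skew-adjoint, we can apply $(1+\Omega)^{-1}$ to a representation of $(1+\Omega)h$. Thus every $h\in X^1$ has a representation \eqref{rep} in which both $\phi$ and $\Omega\phi$ are controlled by $\|h\|_{X^1}$.

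\begin{definition}
Let $S\ge3$. An $S$-atom is a function $a(t,\xi)$ with $\|a\|_{X^1}\le1$ such that
\begin{itemize}
\item[(i)] $a(t)=a_\infty$ for $t\ge S$;
\item[(ii)] for all $t\ge0$, $a(t)$ is supported in $|\xi|\le S$ and $\|a(t)\|_{C^5}\le S$.
\end{itemize}
The space $Z$ consists of the sums $U=\sum_ic_ia_i$, where $c_i\ge0$, $a_i$ is an $S_i$-atom, and $\sum_ic_i\log^{3/2}S_i<\infty$. The norm $\|U\|_Z$ is the infimum of the last sum.
\end{definition}

The space $Z$ is complete and embeds in $X^1$. Let $Z_0$ be its subspace of time-independent elements. If $a$ is an $S$-atom, so are the constants $a(0)$ and $a_\infty$. Hence $U\mapsto U(0)$ and $U\mapsto U_\infty$ are bounded from $Z$ to $Z_0$. By (i),
\begin{equation}\label{rate}
\|U(t)-U_\infty\|\le2(\log t)^{-3/2}\|U\|_Z,\qquad t\ge3 .
\end{equation}

\subsection{Fixed-Point Equation Formulation}\label{fixed}

Set $N=\lb D\rb^\ell(n+i\lb D\rb^{-1}n_t)$, so that $n=\lb D\rb^{-\ell}\operatorname{Re}N$, and define the profile
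\[
U(t,\xi)=\big(e^{it|\xi|^2}\hat u(t,\xi),\ e^{it\lb\xi\rb}\hat N(t,\xi)\big).
\]
The map $(u,n,n_t)(t)\mapsto U(t)$ is a real-linear isomorphism from $\E^\ell$ onto $L^2$, uniformly in $t$. Free solutions correspond to constant profiles. The system becomes $\partial_tU=Q(U,U)$, where $Q$ is the symmetric real-bilinear map
\[
Q(U,U')=\tfrac i2\Big(e^{it|\xi|^2}\mathcal F(nu'+n'u),\ e^{it\lb\xi\rb}\lb\xi\rb^{\ell-1}\mathcal F(u\overline{u'}+u'\overline u)\Big).
\]
For $G\in L^2$, the pairing of $Q(U,U')(t)$ with $G$ is a finite linear combination of integrals
\begin{equation}\label{tri}
\iint e^{\pm it\Phi(\xi,\eta)}w(\zeta)F_1(\xi)F_2(\eta)F_3(\zeta)\,d\xi\,d\eta .
\end{equation}
Here $F_1,F_2,F_3$ are, in some order, components of $U(t)$, $U'(t)$ and $G$, possibly conjugated. The function $F_3$ is the meson component, and $w$ is $\lb\zeta\rb^{-\ell}$ or $\lb\zeta\rb^{\ell-1}$. Thus
\[
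w(\zeta)\le\lb\zeta\rb^{\frac12-\beta},\qquad \beta=\min\big(\ell+\tfrac12,\tfrac32-\ell\big)\in(0,1].
\]

Let $\varphi_0(\zeta)=\psi(16|\zeta|)$ and $\varphi_k(\zeta)=\chi(2^{4-k}|\zeta|)$ for $k\ge1$. Then $\sum_k\varphi_k=1$, and $\varphi_k=0$ on $|\zeta|<\frac1{16}$ for $k\ge1$. Define $Q_k$ by replacing $w$ with $\varphi_kw$. We interpret $Q$ as $\sum_kQ_k$, which gives the usual products when $\ell\ge0$. By Young's inequality,
\begin{equation}\label{crude}
\|Q_k(U,U')(t)\|\lesssim2^{3k/2}\|U(t)\|\|U'(t)\| .
\end{equation}
Each $Q_k$ commutes with rotations and translations. In particular it satisfies the Leibniz rule for $\Omega$.

For a real function $\theta(t)$ put
\[
B_\theta(U,U')(t)=-\int_t^\infty\theta\,Q(U,U')\,dt',\qquad B^0_\theta(U,U')=B_\theta(U,U')-B_\theta(U,U')(0).
\]
We write $B_{\theta,k}$ when $Q$ is replaced by $Q_k$, and we omit $\theta$ when $\theta=1$. If $\theta$ is not compactly supported, $B_\theta$ means the limit of $B_{\theta\psi_T}$ as $T\to\infty$ through powers of $2$. The initial value problem and the final state problem are, respectively,
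\[
U=U(0)+B^0(U,U)\qquad\text{and}\qquad U=U_\infty+B(U,U).
\]

\subsection{Fundamental Estimates}

For $h(t,\xi)=(f,g)$, let $[h]_4$ be the $L^4(\R^2\times\R)$ norm of the pair
\[
\big(\mathcal F^{-1}[e^{-it|\xi|^2}f],\ \mathcal F^{-1}[e^{-it\lb\xi\rb}\psi(8|\xi|)g]\big).
\]
The Strichartz estimates \cite{Str} say that $[G]_4\lesssim\|G\|$ when $G$ is independent of time. By Minkowski's inequality, a function extended to $\R$ by a nearly optimal representation \eqref{rep} satisfies
\begin{equation}\label{str}
[h]_4\lesssim\|h\|_X .
\end{equation}
Both propagators in the definition of $[h]_4$ map $L^1$ to $L^\infty$ with norm $O(|t|^{-1})$. Interpolating with the $L^2$ bound, we get
\begin{equation}\label{disp}
[\chi_TG]_4\lesssim S^CT^{-1/4}\quad\text{if }\operatorname{supp}G\subset\{|\xi|\le S\}\text{ and }\|G\|_{C^4}\le S.
\end{equation}

\section{A Priori Estimates}\label{est}

\subsection{Linear Estimates}

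The next three lemmas are proved in Section \ref{linpf}. By a bump we mean a real function supported in an interval of some length $\lambda$, whose derivatives of order $i\le2$ are $O(\lambda^{-i})$.

\begin{lemma}\label{alg}
For scalar $\theta$ we have $\|\theta h\|_X\lesssim\|\theta\|_X\|h\|_X$, and the same holds with $h\in X^1$. Bumps satisfy $\|\theta\|_X\lesssim1$.
\end{lemma}

\begin{lemma}\label{duh}
Let $T\ge2$ and $L\ge\frac1{12}$, and let $F$ be supported in $|t|\le2T$. Then
\[
\Big\|\int_t^\infty F\,dt'\Big\|_X\lesssim\log(2+TL)\sup_{|\tau|\le L}\|\tilde F(\tau)\|+L^{-1/2}\|F\|_{L^2_tL^2}.
\]
\end{lemma}

\begin{lemma}\label{data}
If $\phi\in\W\times\W$, then $\|\hat\phi\|_{Z_0}\lesssim\|\phi\|_{\W\times\W}$.
\end{lemma}

\subsection{Nonlinear Estimates}

Let $T,R\ge2$ and $\sigma\in\R$, and let $\vartheta$ be $\psi_T$ or $\chi_T$. For time-independent functions $F_1,F_2,F_3$ define
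\[
\Lambda=\int\vartheta(t)\iint e^{it(\Phi-\sigma)}\lb\zeta\rb^{1/2}F_1(\xi)F_2(\eta)F_3(\zeta)\,d\xi\,d\eta\,dt .
\]
In the next two propositions $j\in\{1,2,3\}$ is arbitrary, $F_3$ is supported in $|\zeta|\le R$, and
\begin{equation}\label{adm}
\text{either }\ |\sigma|\le\tfrac14\quad\text{or}\quad F_3=0\text{ on }|\zeta|<\tfrac1{16}.
\end{equation}

\begin{proposition}\label{log}
We have $|\Lambda|\lesssim\log^{1/2}(RT)\,\big(\|F_j\|+\|\Omega F_j\|\big)\prod_{i\ne j}\|F_i\|$.
\end{proposition}

\begin{proposition}\label{gain}
There is $\gamma_0>0$ such that if $\vartheta=\chi_T$, $F_j$ is supported in the ball of radius $R$, and $\|F_j\|_{C^4}\le R$, then
\[
|\Lambda|\lesssim R^CT^{-\gamma_0}\prod_{i\ne j}\|F_i\| .
\]
\end{proposition}

These bounds transfer to the space $X$ as follows. All three propositions are proved in Section \ref{proofs}.

\begin{proposition}\label{transfer}
Let $T\ge2$. For $\vartheta=\psi_T$ or $\chi_T$ and $k\ge0$,
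\begin{equation}\label{T1}
\|B_{\vartheta,k}(h,h')\|_X\lesssim2^{-\beta k}\log^{3/2}(2^kT)\|h\|_X\|h'\|_{X^1}.
\end{equation}
There is $\gamma_1\in(0,1)$ such that if $G$ is independent of time, supported in $|\xi|\le S$, and $\|G\|_{C^4}\le S$, where $S\ge2$, then
\begin{equation}\label{T2}
\|B_{\chi_T}(h,G)\|_X\lesssim S^CT^{-\gamma_1}\|h\|_X .
\end{equation}
\end{proposition}

By symmetry and the Leibniz rule, \eqref{T1} also holds with all three norms taken in $X^1$. We can now prove the main estimate.

\begin{proposition}\label{main}
Let $\theta\in X$ be a real scalar function. For $Y=X$ and for $Y=Z$,
\[
\|B_\theta(h,U)\|_Y+\|B^0_\theta(h,U)\|_Y\lesssim\|\theta\|_X\|h\|_Y\|U\|_Z .
\]
Moreover $B_\theta(h,U)(t)\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
It suffices to treat $B_\theta$, with $\|\theta\|_X\le1$. Let $a'$ be an $S'$-atom. Let $T_0$ be a power of $2$ comparable to $(S')^{C_0}$, with $C_0$ large, and let $T_m=2^mT_0$. On $[0,\infty)$ we have $1=\psi_{T_0}+\sum_{m\ge1}\chi_{T_m}$. Accordingly, put
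\[
D_0=B_{\psi_{T_0}}(\theta h,a'),\qquad D_m=B_{\chi_{T_m}}(\theta h,a')=B_{\chi_{T_m}}(\theta h,a'_\infty),\quad m\ge1.
\]
We apply \eqref{T1} to $D_0$, and \eqref{T2} to $D_m$. If $C_0$ is large enough, then with $\gamma=\gamma_1/2$,
\begin{equation}\label{blocks}
\|D_0\|_X\lesssim\log^{3/2}S'\,\|h\|_X,\qquad\|D_m\|_X\lesssim T_m^{-\gamma}\|h\|_X .
\end{equation}
The same bounds hold with $X^1$ on both sides. For $D_m$ this follows from the Leibniz rule and $\|\Omega a'_\infty\|_{C^4}\lesssim(S')^2$.

Thus $B_\theta(h,a')=\sum_mD_m$ converges in $X$, with norm $\lesssim\log^{3/2}S'\|h\|_X$. The truncations $B_{\theta\psi_T}(h,a')$ obey the same bound for all dyadic $T$. Summing over the atoms of $U$ and using dominated convergence, we obtain the existence of the limit $B_\theta(h,U)$ and the estimate for $Y=X$. Each truncation vanishes for large $t$, which gives the last assertion.

For $Y=Z$ we use the following observation. Let $a,a'$ be $S$-atoms, let $\vartheta$ be bounded and supported in $|t|\le2T$, and put $D=B_\vartheta(a,a')$. Then $D$ vanishes for $t\ge2T$ and for $|\xi|>2S$. Differentiating under the convolution integrals gives $\|D(t)\|_{C^5}\lesssim(ST)^C\|\vartheta\|_{L^1}$. Therefore
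\begin{equation}\label{atom}
\|D\|_{X^1}\lesssim K\ \text{ and }\ \|\vartheta\|_{L^1}\lesssim KT^2\quad\Longrightarrow\quad\|D\|_Z\lesssim K\log^{3/2}(ST),
\end{equation}
because $D/(CK)$ is an $(ST)^{C'}$-atom.

Now let $h=a$ be an $S$-atom. By symmetry we may assume $S'\le S$. By the $X^1$ version of \eqref{blocks} and by \eqref{atom},
\begin{align*}
\|B_\theta(a,a')\|_Z&\lesssim\log^{3/2}S'\,\log^{3/2}(ST_0)+\sum_{m\ge1}T_m^{-\gamma}\log^{3/2}(ST_m)\\
&\lesssim\log^{3/2}S'\,\log^{3/2}S .
\end{align*}
Summing over the atoms of both arguments finishes the proof.
\end{proof}

For large data we need to know that the interaction is weak at late times and on short intervals.

\begin{proposition}\label{small}
Given $U\in Z$ and $\eps>0$, there are $T\ge2$ and $\delta\in(0,1]$ with the following property. If the real function $\theta\in X$ is supported in $[T,\infty)$, or in an interval of length $\delta$, then
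\[
\|B_\theta(h,U)\|_Y+\|B_\theta^0(h,U)\|_Y\le\eps\|\theta\|_X\|h\|_Y,\qquad Y=X,\ Z .
\]
\end{proposition}

\begin{proof}
Finite sums of atoms are dense in $Z$. By Proposition \ref{main} we may therefore assume that $U=a'$ is a single $S'$-atom. We also take $\|\theta\|_X\le1$. For $Y=Z$ we may take $h$ to be an $S$-atom, and we must then obtain a small multiple of $\log^{3/2}S$. Constants may depend on $S'$.

Suppose that $\theta$ is supported in $[T,\infty)$ with $T>2T_0$. Then only the terms $D_m$ with $T_m\ge T/2$ are present. By \eqref{blocks} and \eqref{atom}, their sum is $O(T^{-\gamma}\|h\|_X)$ in $X$, and $O(T^{-\gamma/2}\log^{3/2}S)$ in $Z$. Fix $T$ so that these bounds are small enough.

It remains to consider $\theta$ supported in an interval of length $\delta$ inside $[0,T+1]$. By \eqref{crude}, the $L^1_tL^2$ and $L^2_tL^2$ norms of $\theta Q_k(h,a')$ are $\lesssim\delta^{1/2}2^{3k/2}\|h\|_X$. Lemma \ref{duh} with $L=1$ and \eqref{T1} give
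\[
\|B_{\theta,k}(h,a')\|_X\le C_T\min\big(\delta^{1/2}2^{3k/2},\,2^{-\beta k/2}\big)\|h\|_X .
\]
The sum over $k$ is at most $C_T\delta^c\|h\|_X$ for some $c\in(0,\frac12)$, and the same holds in $X^1$. Since $\|\theta\|_{L^1}\le\delta$, \eqref{atom} gives the bound $C_T\delta^c\log^{3/2}S$ in $Z$. We conclude by taking $\delta$ small.
\end{proof}

\section{Global Existence \& Scattering}\label{glob}

In this section and the next, $A$ denotes either $B_\theta$ or $B_\theta^0$, for a fixed real $\theta\in X$. We study
\begin{equation}\label{fp}
U=U_*+A(U,U),\qquad U_*\in Z_0 .
\end{equation}
The first step is to invert the linearization at an arbitrary element of $Z$. For $y\in\R^2$ let $\T_y$ be multiplication by $e^{iy\cdot\xi}$. These operators form a strongly continuous group of isometries of $X$.

\begin{lemma}\label{res}
Let $U\in Z$, $M=A(\cdot,U)$, and $M_y=M+\T_yM\T_{-y}$, so that $M_0=2M$. Then for all $r\ge0$,
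\[
\|M_0^r\|_{Z\to Z}+\sup_y\|M_y^r\|_{X\to X}\le C_U2^{-r}.
\]
\end{lemma}

\begin{proof}
Let $T,\delta$ be given by Proposition \ref{small} for a small $\eps$. Put $t_j=j\delta/2$ as long as $t_j\le T+2\delta$. After that, let each step be twice the previous one, and stop at a point $t_J$ with $t_J-t_{J-1}\ge t_J/4$. Set $t_{-1}=0$ and $t_{J+1}=\infty$.

Choose a smooth partition of unity $\theta_0,\dots,\theta_J$ on $[0,\infty)$, with $\theta_j$ supported in $[t_{j-1},t_{j+1}]$, by rescaling a fixed smooth step function to each $[t_{j-1},t_j]$. Consecutive steps are comparable, so $\theta_0,\dots,\theta_{J-1}$ and $1-\theta_J$ are restrictions of bumps. By Lemma \ref{alg}, $\|\theta_j\|_X\lesssim1$ uniformly in $T$ and $\delta$. Each $\theta_j$ is supported in $[T,\infty)$ or in an interval of length $\delta$.

Define $M_y^{(j)}$ in the same way as $M_y$, with $\theta\theta_j$ in place of $\theta$. Then $M_y=\sum_jM_y^{(j)}$. If $\eps$ is small enough, each $M_y^{(j)}$ has norm at most $\frac18$ on $X$, and also on $Z$ when $y=0$.

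Suppose that $A=B^0_\theta$. Then $M_y^{(j)}h$ vanishes for $t\le t_{j-1}$, and it depends only on the values of $h$ for $t\le t_{j+1}$. So a product $M_y^{(j_r)}\cdots M_y^{(j_1)}$ is zero unless $j_{i+1}\ge j_i-1$ for all $i$. In that case $j_i+i$ is a nondecreasing sequence in $\{1,\dots,J+r\}$, and there are at most $2^{J+2r}$ such sequences. Hence $M_y^r$ has norm at most $2^{J+2r}8^{-r}=2^{J-r}$. For $A=B_\theta$ the argument is the same with the order of time reversed.
\end{proof}

\begin{proposition}\label{open}
Equation \eqref{fp} has at most one solution in $Z$. The set of $U_*\in Z_0$ for which it has a solution is open, and the solution is a locally Lipschitz function of $U_*$.
\end{proposition}

\begin{proof}
If $U$ and $U'$ are solutions, then $V=U-U'$ satisfies $V=A(V,U+U')$. Lemma \ref{res}, applied to $\frac12(U+U')$, shows that $V=0$.

Next let $U$ be a solution. By Lemma \ref{res}, $1-M_0$ is invertible on $Z$. The function $U+V$ solves \eqref{fp} with data $U_*+V_*$ exactly when
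\[
V=(1-M_0)^{-1}\big(V_*+A(V,V)\big).
\]
By Proposition \ref{main}, if $V_*$ is small, the right side is a contraction on a small ball of $Z$. Its fixed point depends on $V_*$ in a Lipschitz manner.
\end{proof}

We apply this with $A=B^0$. Given $(n_0,n_1)\in\W^\ell\times\W^{\ell-1}$, we have $N_0=N(0)\in\W$, so $U_*=(0,\hat N_0)$ belongs to $Z_0$ by Lemma \ref{data}. Since $Q(U_*,U_*)=0$, the constant $U_*$ solves \eqref{fp}. By Proposition \ref{open} and Lemma \ref{data}, all data in a neighborhood of $(0,n_0,n_1)$ in $\W\times\W^\ell\times\W^{\ell-1}$ give rise to a solution of \eqref{KGS} on $[0,\infty)$ with profile in $Z$.

By \eqref{rate} this solution scatters in $\E^\ell$ at the stated rate, and by \eqref{str} we have $u\in L^4$. The symmetry $(u,n)(t)\mapsto(\overline u,n)(-t)$ gives the same conclusions for negative times.

\section{Regularity \& Uniqueness}\label{uni}

\begin{proposition}\label{reg}
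Let $U\in Z$ solve \eqref{fp}, and suppose that $|\xi|U_*\in L^2$. Then $\xi_1U$ and $\xi_2U$ belong to $X$.
\end{proposition}

\begin{proof}
Translation invariance and symmetry give
\[
\T_yA(\T_{-y}U,U)=A(\T_yU,U).
\]
Indeed, this is immediate for finite sums of atoms, and it passes to the limit by the case $Y=X$ of Proposition \ref{main}. With $h=\T_yU-U$ we deduce that
\[
\T_yA(U,U)-A(U,U)=\T_yA(\T_{-y}h,U)+A(h,U)=M_yh .
\]
Therefore
\[
\frac{\T_yU-U}{|y|}=\sum_{r\ge0}M_y^r\,\frac{\T_yU_*-U_*}{|y|}.
\]
Let $y\to0$ along a positive coordinate axis. The difference quotients of $U_*$ converge in $L^2$, and $M_y\to M_0$ strongly on $X$. By Lemma \ref{res} the series converges uniformly in $y$. Hence the left side converges in $X$, and its limit is $i\xi_1U$ or $i\xi_2U$.
\end{proof}

Elements of $X$ are continuous and have a limit at infinity. So Proposition \ref{reg} gives scattering in $H^1\times H^{\ell+1}\times H^\ell$.

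It remains to check that on an interval where $\theta=1$, a solution $U\in Z$ of \eqref{fp} is the profile of a solution from \cite{P}. If $\ell\ge0$, this follows from uniqueness in $C_t\E^\ell$. If $\ell<0$, we approximate $U_*$ in $Z_0$ by finite sums of time-independent atoms. By Proposition \ref{open}, the corresponding solutions exist and converge to $U$ in $Z$, hence uniformly in time in $L^2$. Their data have compact frequency support, so by Proposition \ref{reg} they lie in $C_t\E^0$. They are therefore solutions from \cite{P}, and by continuous dependence in $\E^\ell$ so is their limit. This completes the proof of Theorem \ref{thm1}.

\section{Wave Operators}\label{wave}

We now prove Theorem \ref{thm2}. By Lemma \ref{data}, the profile $U_+$ of $(u^+,n^+)$ lies in $Z_0$. Let $\theta=1-\psi_T$. We look for a solution $U=U_++V$ of $U=U_++B_\theta(U,U)$, that is,
\begin{equation}\label{fs}
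V=B_\theta(U_+,U_+)+2B_\theta(V,U_+)+B_\theta(V,V).
\end{equation}
Since $\|\theta\|_X\lesssim1$, the norm of $B_\theta:Z\times Z\to Z$ is at most a constant $C_1$ independent of $T$. By Proposition \ref{small}, the norm of $B_\theta(\cdot,U_+)$ on $Z$ tends to $0$ as $T\to\infty$. So for large $T$ the right side of \eqref{fs} is a contraction on the ball $\|V\|_Z\le1/(8C_1)$.

The resulting $U$ solves the system for $t\ge2T$, and $U(t)\to U_+$ by the last assertion of Proposition \ref{main}. By Section \ref{uni} it is a solution from \cite{P} on $[2T,\infty)$, so it extends to all $t\in\R$. This proves Theorem \ref{thm2}.

This solution is the only one with limit $U_+$ whose profile agrees for large $t$ with an element of $Z$. To see this, let $U,U'\in Z$ solve the system for $t\ge t_0$ and have the same limit. Put $V=U-U'$ and $M=B(\cdot,U+U')$. Then $V-MV$ vanishes on $[t_0,\infty)$, and $M$ preserves this property. By Lemma \ref{res}, $V=\sum_rM^r(V-MV)$, so $V=0$ on $[t_0,\infty)$.

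\begin{remark}
Proposition \ref{open} applies to both $B^0$ and $B$. Thus $U(0)\mapsto U_\infty$ is a locally bi-Lipschitz bijection between two open subsets of $Z_0$. Both sets contain every state $(0,g)\in Z_0$, and these states are fixed by the map. Combining this with time reversal, we see that the scattering operator $U(-\infty)\mapsto U(+\infty)$ is defined on a neighborhood of these states in $Z_0$.
\end{remark}

\section{Proofs of Estimates}\label{proofs}

\subsection{Proofs of Lemmas \ref{alg}, \ref{duh} and \ref{data}}\label{linpf}

The weight $\min(1,|\tau|)$ is subadditive, so the product estimate in Lemma \ref{alg} follows from Young's inequality. A bump satisfies $|\tilde\theta(\tau)|\lesssim\lambda\lb\lambda\tau\rb^{-2}$, so $\|\tilde\theta\|_{L^1}\lesssim1$. Also
\[
\|\min(1,|\tau|)\tilde\theta\|_{L^2}\lesssim\min(\|\theta\|_{L^2},\|\theta'\|_{L^2})\lesssim\min(\lambda^{1/2},\lambda^{-1/2})\le1 .
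\]

For Lemma \ref{duh}, put $D(t)=\int_t^\infty\big(F(t')-F(t'+5T)\big)dt'$. This function has compact support and equals $\int_t^\infty F$ for $t\ge0$. Moreover
\[
\|\tilde D(\tau)\|=\frac{|1-e^{5iT\tau}|}{|\tau|}\|\tilde F(\tau)\|\lesssim\min(T,|\tau|^{-1})\|\tilde F(\tau)\| .
\]
We use the supremum of $\|\tilde F\|$ on $|\tau|\le L$, and the Cauchy-Schwarz inequality and Plancherel's theorem on $|\tau|>L$.

For Lemma \ref{data}, let $\phi$ have norm $1$. Put $S_i=2^{2^i}$ and $P_i=\psi(|D|/S_i)\psi(|x|/S_i)$. These operators commute with $\Omega$, and
\[
\|(1-P_i)\phi\|+\|(1-P_i)\Omega\phi\|\lesssim(\log S_i)^{-2}\approx4^{-i}.
\]
The Fourier transform of $P_i\phi$ is supported in $|\xi|\le2S_i$ and has $C^5$ norm $\lesssim S_i^6$. So in the expansion $\phi=P_0\phi+\sum_i(P_{i+1}-P_i)\phi$, the Fourier transform of the $i$-th term is $O(4^{-i})$ times an $S_i^C$-atom. The lemma follows since $\sum_i4^{-i}2^{3i/2}<\infty$.

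\subsection{Reduction to Radial Variables}\label{radial}

This subsection is common to Propositions \ref{log} and \ref{gain}. Write $\mu=|\zeta|$ and $\omega=\lb\mu\rb$. The time integral in $\Lambda$ is bounded by $\kappa(\Phi-\sigma)$, where $\kappa(s)=CT\lb Ts\rb^{-4}$. For a set $E$ of pairs $(\xi,\eta)$ put
\[
I(E)=\iint_E\kappa(\Phi-\sigma)\,\omega^{1/2}|F_1(\xi)F_2(\eta)F_3(\zeta)|\,d\xi\,d\eta .
\]
With $e=(\cos\alpha,\sin\alpha)$, we introduce the coordinates
\[
\zeta=\mu e,\qquad\eta=pe+qe^\perp,\qquad\xi=(p+\mu)e+qe^\perp .
\]
Then $\Phi=2p\mu+\mu^2-\omega$. We use $s=\Phi$ as a variable in place of $p$, so that
\begin{equation}\label{coord}
p=\frac{s+\omega-\mu^2}{2\mu},\qquad d\xi\,d\eta=\tfrac12\,d\mu\,d\alpha\,ds\,dq .
\end{equation}

\medskip
\noindent{\bf A negligible set.} Let $\delta=(RT)^{-12}$ and
\[
E_0=\{\mu\le\delta\}\cup\{|q|\le\delta\}\cup\{\mu<\tfrac1{16},\ |\Phi-\sigma|\ge\tfrac14\}.
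\]
We claim that
\begin{equation}\label{negl}
I(E_0)\lesssim T^{-2}\|F_1\|\|F_2\|\|F_3\| .
\end{equation}
For the first and third sets, use $\iint|F_1F_2F_3|\le\|F_1\|\|F_2\|\|F_3\|_{L^1}$, with $\kappa\lesssim T$ and $\kappa\lesssim T^{-3}$ respectively. The region $|\eta|\le\delta^{1/2}$ is treated in the same way, with $F_2$ in $L^1$. If $|\eta|>\delta^{1/2}$ and $|q|\le\delta$, then for fixed $\eta$ the variable $\zeta$ lies in a set of measure $\lesssim R^2\delta^{1/2}$. The Cauchy-Schwarz inequality in $(\eta,\zeta)$, applied to $F_1F_3$ and $F_2$, bounds this part by $TR^{3/2}\delta^{1/4}\prod_i\|F_i\|$. This proves \eqref{negl}.

From now on we work outside $E_0$ and on the support of $F_3$. There \eqref{adm} shows that $|s|\le\frac12$ whenever $\mu<\frac1{16}$. By \eqref{coord},
\begin{equation}\label{low}
\mu<\tfrac1{16}\quad\Longrightarrow\quad p\ge\frac1{5\mu}\ge2\omega .
\end{equation}

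\medskip
\noindent{\bf Integration in the angle.} For fixed $(\mu,s,q)$, changing $\alpha$ rotates $\xi$, $\eta$ and $\zeta$ together. Let $m_j$ be the supremum of $|F_j|$ over circles centered at the origin. For $i\ne j$, let $m_i$ be the $L^2(d\alpha)$ norm of $F_i$ over such circles. We regard $m_1,m_2$ as functions of
\[
\rho_1=|\xi|^2=\rho_2+\omega+s,\qquad\rho_2=|\eta|^2=p^2+q^2,
\]
with norms in $L^2(d\rho)$. We regard $m_3$ as a function of $\mu$, with norm in $L^2(\mu\,d\mu)$. Then $\|m_i\|\approx\|F_i\|$ for $i\ne j$, and by the Sobolev inequality on the circle,
\begin{equation}\label{Pi}
\Pi:=\|m_1\|\|m_2\|\|m_3\|\lesssim\big(\|F_j\|+\|\Omega F_j\|\big)\prod_{i\ne j}\|F_i\| .
\end{equation}
Let $E$ be defined by conditions on $(\mu,s,|q|)$, and let $E_s$ be its slice at $s$ with $q>0$. H\"older's inequality in $\alpha$ and the bound $\int\kappa\lesssim1$ give
\[
I(E)\lesssim\sup_sJ_s,\qquad J_s=\iint_{E_s}\omega^{1/2}m_1(\rho_1)m_2(\rho_2)m_3(\mu)\,dq\,d\mu .
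\]

\medskip
\noindent{\bf Four bounds for $J_s$.} The map $(\mu,q)\mapsto(\rho_1,\rho_2)$ is injective, and its Jacobian is $2q\mu/\omega$. Hence the Cauchy-Schwarz inequality gives
\begin{equation}\label{Ja}
J_s^2\le\|m_1\|^2\|m_2\|^2\iint_{E_s}m_3^2\,\frac{\omega^2}\mu\,\frac{dq\,d\mu}{2q}.
\end{equation}
For fixed $\mu$ we have $d\rho_1=d\rho_2=2q\,dq$. So for $\{i,i'\}=\{1,2\}$ we also have
\begin{equation}\label{Jb}
J_s^2\le\|m_i\|^2\|m_3\|^2\iint_{E_s}m_{i'}^2\,\frac\omega\mu\,\frac{dq\,d\mu}{2q}.
\end{equation}
If $q\ge P$ on $E_s$, then $\int m_1m_2\,dq\le\|m_1\|\|m_2\|/(2P)$. Applying the Cauchy-Schwarz inequality on $\delta\le\mu\le R$, we get
\begin{equation}\label{Jc}
J_s\lesssim P^{-1}\big(R+\log(1/\delta)\big)^{1/2}\,\Pi\qquad\text{if }q\ge P\text{ on }E_s .
\end{equation}
Finally, we claim that for $P'\ge1$,
\begin{equation}\label{Jd}
J_s\lesssim P^{-1/2}\log^{1/2}(P'/\delta)\,\Pi\qquad\text{if }q\le P'\text{ and }|p|\ge\max(P,2\omega)\text{ on }E_s .
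\end{equation}
Indeed, \eqref{coord} gives $|\partial_\mu(\mu p)|\le\mu$. So on $E_s$ we have $|\mu\,\partial_\mu p|\ge|p|/2$, and therefore
\[
\frac\omega\mu\le\frac{\omega}{p^2}\,|\partial_\mu(p^2)|\le P^{-1}|\partial_\mu(p^2)| .
\]
The function $\omega-\mu^2$ is strictly concave, so $\mu\mapsto p^2$ is at most four-to-one. Thus for each $q$ the $\mu$ integral in \eqref{Jb}, with $i'=2$, is at most $4P^{-1}\|m_2\|^2$. Integrating in $q$ gives \eqref{Jd}.

\subsection{Proof of Proposition \ref{log}}

The set $E_0$ is handled by \eqref{negl}. On $|q|\ge R$ we use \eqref{Jc} with $P=R$. On $|q|\le R$, $\mu\ge\frac1{16}$, we use \eqref{Ja} together with $\omega^2/\mu\lesssim\mu$. On $|q|\le R$, $\mu<\frac1{16}$, we use \eqref{low} and \eqref{Jd} with $P=1$ and $P'=R$. In each of these three cases $J_s\lesssim\log^{1/2}(RT)\,\Pi$, and \eqref{Pi} completes the proof.

\subsection{Proof of Proposition \ref{gain}}

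Normalize $\|F_i\|=1$ for $i\ne j$. Then $m_j\le R$ and $\Pi\lesssim R^2$. Let $\eps=T^{-c}$, where $c\le\frac1{36}$ is an absolute constant to be chosen below. We may assume that $10R\le1/\eps$, since otherwise the trivial bound $|\Lambda|\lesssim TR^C$ suffices.

\medskip
\noindent{\bf Step 1: The curvature.} Let $(y,z)$ be the frequencies of the two functions other than $F_j$. Thus $(y,z)$ is $(\eta,\zeta)$, $(\xi,\zeta)$ or $(\xi,\eta)$ for $j=1,2,3$ respectively. Regard $\Phi$ as a function of $(y,z)$, and define
\[
\Upsilon=\det\begin{pmatrix}\Phi_{yz}&\Phi_y\\\Phi_z^{\,t}&0\end{pmatrix}=-\Phi_z^{\,t}\operatorname{adj}(\Phi_{yz})\,\Phi_y .
\]
For $j=1$ and $j=2$ we have $\Phi_{yz}=2I$ and $\Phi_y=2\zeta$, while $\Phi_z$ is $2\xi-\zeta/\omega$ and $2\eta-\zeta/\omega$ respectively. For $j=3$ we have $\Phi_y=2\xi-\zeta/\omega$ and $\Phi_z=-(2\eta-\zeta/\omega)$, and $\Phi_{yz}=\operatorname{diag}(\omega^{-3},\omega^{-1})$ in the frame $(e,e^\perp)$. In all cases $|\det\Phi_{yz}|\le4$. By \eqref{coord},
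\[
\zeta\cdot(2\xi-\zeta/\omega)=s+\omega^{-1}+\mu^2,\qquad\zeta\cdot(2\eta-\zeta/\omega)=s+\omega^{-1}-\mu^2 .
\]
It follows that
\begin{equation}\label{poly}
\begin{aligned}
\omega\Upsilon&=-4(s\omega+1+\mu^2\omega)&&\text{if }j=1,\\
\omega\Upsilon&=-4(s\omega+1-\mu^2\omega)&&\text{if }j=2,\\
\mu^2\omega^3\Upsilon&=(s\omega+1)^2-\mu^4\omega^2+4q^2\mu^2&&\text{if }j=3.
\end{aligned}
\end{equation}
Recall that $\mu^2=\omega^2-1$. So for fixed $(s,q)$, each right side is a polynomial in $\omega$ of degree $3$ or $6$, with leading coefficient of modulus at least $1$.

We split $\Lambda=\Lambda_1+\Lambda_2$ by inserting into the integral the factors $1-b$ and $b$ respectively, where
\[
b=\psi(\eps|\eta|)\big(1-\psi(\eps^{-18}\Upsilon)\big).
\]

\medskip
\noindent{\bf Step 2: The degenerate part $\Lambda_1$.} Up to the set $E_0$, the support of $1-b$ is covered by
\[
E_1=\{|\eta|\ge1/\eps\}\qquad\text{and}\qquad E_2=\{|\eta|\le1/\eps,\ |\Upsilon|\le2\eps^{18}\}.
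\]
On $E_1$, either $|q|\ge1/(2\eps)$, or else $|q|\le1/(2\eps)$ and $|p|\ge1/(2\eps)\ge2\omega$. By \eqref{Jc} and \eqref{Jd}, $E_1$ contributes at most $CR^C\eps^{1/2}\log^{1/2}T$.

On $E_2$ we have $|q|\le1/\eps$, and \eqref{low} gives $\mu\ge\eps/5$. For a monic polynomial of degree $d$, the set where its modulus is at most $\lambda$ has measure at most $2d\lambda^{1/d}$. So by \eqref{poly}, for fixed $(s,q)$ the variable $\omega$ is confined to a set of measure $\lesssim R\eps^3$. Over this set,
\[
\int\frac\omega\mu\,d\mu=\int\frac{\omega^2}{\mu^2}\,d\omega\lesssim R\eps .
\]
Now we use $m_j\le R$ in \eqref{Ja} if $j=3$, and in \eqref{Jb} with $i'=j$ otherwise. We find that $E_2$ obeys the same bound as $E_1$. Together with \eqref{negl}, this gives
\[
|\Lambda_1|\lesssim R^C\eps^{1/2}\log^{1/2}T .
\]

\medskip
\noindent{\bf Step 3: The curved part $\Lambda_2$.} Where $|\Phi-\sigma|\ge\eps^{18}/16$ we have $\kappa\lesssim T^{-1}$. So with an error $O(R^CT^{-1})$ we may replace $b\,\omega^{1/2}F_j$ by the amplitude
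\[
b'=b\,\omega^{1/2}F_j\,\psi(\mu/R)\,\psi\big(16\eps^{-18}(\Phi-\sigma)\big).
\]
On its support, $|\Upsilon|\ge\eps^{18}$ and $|\Phi-\sigma|\le\eps^{18}/8$. Fix $\nu\in C_c^\infty(1,2)$ with $\int\nu=1$. Then
\[
\int\chi_T(t)e^{it(\Phi-\sigma)}dt=T\iint\nu(r)\,r\,\chi(rr')\,e^{iT\Psi}\,dr\,dr',\qquad\Psi=rr'(\Phi-\sigma).
\]
The remaining integral is therefore $T$ times the bilinear form of an oscillatory integral operator on $\R^3$. Its variables are $(y,r)$ and $(z,r')$, its phase is $T\Psi$, and its amplitude is $b'\nu(r)r\chi(rr')$. The form is evaluated on the two functions $F_i$, $i\ne j$, multiplied by the indicator functions of $r\in[1,2]$ and $r'\in[\frac14,2]$.

The determinant of the mixed Hessian of $\Psi$ is
\[
\det\begin{pmatrix}rr'\Phi_{yz}&r\Phi_y\\r'\Phi_z^{\,t}&\Phi-\sigma\end{pmatrix}=(rr')^2\big(\Upsilon+(\Phi-\sigma)\det\Phi_{yz}\big).
\]
On the support of the amplitude its modulus is at least $\eps^{18}/8$. We may assume that $|\sigma|\lesssim\eps^{-2}$, since otherwise $b'=0$. Then Lemma \ref{horm} applies with $K=\eps^{-C}$, and it gives
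\[
|\Lambda_2|\lesssim\eps^{-C}T^{-1/2}+R^CT^{-1},
\]
with $C$ independent of $c$. We choose $c$ so small that $\eps^{-C}\le T^{1/4}$. The proposition follows with $\gamma_0=c/4$.

\subsection{Proof of Proposition \ref{transfer}}

Extend $h$ and $h'$ to $\R$ by nearly optimal representations \eqref{rep}, and put $F=\vartheta Q_k(h,h')$. Insert these representations into \eqref{tri}. The pairing of $\tilde F(\tau)$ with a unit vector of $L^2$ becomes a finite sum of superpositions of forms $\Lambda$ and their conjugates, with
\[
\sigma=\pm\tau\pm\tau_1\pm\tau_2 .
\]
Here $\tau_1$ and $\tau_2$ are the time frequencies of $h$ and $h'$, and the constant terms correspond to frequency zero. The superposition is controlled by the $L^1_\tau$ parts of the norms. We absorb into $F_3$ the radial factor $\varphi_kw\lb\zeta\rb^{-1/2}$, which is $O(2^{-\beta k})$ and has bounded derivatives.

\medskip
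\noindent{\bf Case 1: $k\ge1$.} The second alternative in \eqref{adm} holds. We apply Proposition \ref{log} with $R=2^k$, taking for $F_j$ the function that comes from $h'$. This gives
\[
\sup_\tau\|\tilde F(\tau)\|\lesssim2^{-\beta k}\log^{1/2}(2^kT)\|h\|_X\|h'\|_{X^1}.
\]
By \eqref{crude}, $\|F\|_{L^2_tL^2}\lesssim T^{1/2}2^{3k/2}\|h\|_X\|h'\|_X$. Lemma \ref{duh} with $L=2^{8k}T^4$ now yields \eqref{T1}. If $h'=G$ and $\vartheta=\chi_T$, we can use Proposition \ref{gain} instead, with $R=C2^kS$. The result is
\begin{equation}\label{T3}
\|B_{\chi_T,k}(h,G)\|_X\lesssim(2^kS)^CT^{-\gamma_0/2}\|h\|_X .
\end{equation}

\medskip
\noindent{\bf Case 2: $k=0$.} We use Lemma \ref{duh} with $L=\frac1{12}$. By H\"older's inequality and \eqref{str},
\begin{equation}\label{L2}
\|F\|_{L^2_tL^2}\lesssim[h]_4[\vartheta h']_4\lesssim\|h\|_X\|h'\|_X .
\end{equation}
Write $h=h^\flat+h^\sharp$, where $h^\sharp$ is the part of \eqref{rep} with $|\tau|>\frac1{12}$, and split $h'$ in the same way. The definition of $X$ gives $\|h^\sharp\|_{L^2_tL^2}\lesssim\|h\|_X$. We have
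\[
F=\vartheta Q_0(h^\flat,h'^\flat)+\vartheta Q_0(h^\sharp,h')+\vartheta Q_0(h^\flat,h'^\sharp).
\]
For $|\tau|\le\frac1{12}$, the first term involves only $|\sigma|\le\frac14$. So \eqref{adm} holds, and Proposition \ref{log} bounds its contribution to $\|\tilde F(\tau)\|$ by $\log^{1/2}T\,\|h\|_X\|h'\|_{X^1}$.

For the second term, we pair with a unit vector $G'\in L^2$ and use H\"older's inequality in space-time:
\begin{equation}\label{L1}
\int\big|\lb\vartheta Q_0(h^\sharp,h'),G'\rb\big|\,dt\lesssim\|h^\sharp\|_{L^2_tL^2}\,[\vartheta h']_4\,[G']_4\lesssim\|h\|_X[\vartheta h']_4 .
\end{equation}
The third term is estimated in the same way, with the roles of $h$ and $h'$ exchanged. This proves \eqref{T1} for $k=0$.

If $h'=G$ and $\vartheta=\chi_T$, then $h'^\sharp=0$. We use Proposition \ref{gain} for the first term, and \eqref{disp} in \eqref{L2} and \eqref{L1}. This gives \eqref{T3} for $k=0$.

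\medskip
To finish, note that $\|G\|_{X^1}\lesssim S^3$. So \eqref{T1} also bounds the left side of \eqref{T3} by $CS^32^{-\beta k/2}\log^{3/2}T\,\|h\|_X$. Take a geometric mean of the two bounds, giving \eqref{T3} a weight so small that the resulting power of $2^k$ is negative. Summing over $k$ proves \eqref{T2}.

\appendix
\section{An Oscillatory Integral Estimate}\label{app}

The following is H\"ormander's theorem \cite{H}. We include the standard proof because we need the constant to be polynomial in $K$.

\begin{lemma}\label{horm}
Let $K\ge2$ and $T\ge1$. Suppose that $b(\mathbf y,\mathbf z)$ is supported in the ball of radius $K$ in $\R^3\times\R^3$, with $\|b\|_{C^4}\le K$. Let $\Psi$ be real and smooth, with derivatives of orders $2,\dots,6$ bounded by $K$ on the ball of radius $2K$. Assume that $|\det\Psi_{\mathbf{yz}}|\ge1/K$ on the support of $b$. Then the operator with kernel $be^{iT\Psi}$ has norm $\lesssim K^CT^{-3/2}$ on $L^2(\R^3)$.
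\end{lemma}

\begin{proof}
Use a partition of unity to split $b$ into $O(K^C)$ pieces. Each piece has $C^4$ norm $\lesssim K^C$ and is supported in a cube of side $cK^{-5}$ which meets the support of $b$, where $c$ is small. At a point of that support, $\|\Psi_{\mathbf{yz}}^{-1}\|\lesssim K^3$. On the cube, $\Psi_{\mathbf{yz}}$ varies by $O(cK^{-4})$. Hence on the cube
\[
\big|\nabla_{\mathbf z}\big(\Psi(\mathbf y,\mathbf z)-\Psi(\mathbf y',\mathbf z)\big)\big|\gtrsim K^{-3}|\mathbf y-\mathbf y'| ,
\]
while the $\mathbf z$-derivatives of this difference of orders $1$ to $5$ are $O(K|\mathbf y-\mathbf y'|)$.

Let $P$ be the operator associated with one piece. Four integrations by parts in $\mathbf z$ bound the kernel of $PP^*$ by a constant times
\[
K^C(1+T|\mathbf y-\mathbf y'|)^{-4}.
\]
Schur's test gives $\|PP^*\|\lesssim K^CT^{-3}$, and summing over the pieces proves the lemma.
\end{proof}

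\end{document}
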